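\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{question}[prop]{Question}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hK}{\widehat{K}}
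\newcommand{\net}[1]{\langle #1\rangle}

\begin{document}
\title[Finite Presentation for Configuration Spaces of Graphs]{The Homology of Ordered
Configuration Spaces of Graphs is Finitely Presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that in each degree the homology of the ordered configuration spaces of a finite graph is
  finitely presented under a single operation, which replaces one particle by two adjacent ones.
  More precisely, it is a right module over the associative operad and has a resolution by finitely
  generated free modules.
  This provides the ordered analogue of edge stabilization asked for by An, Drummond-Cole and
  Knudsen.
  The main technique is to replace each essential vertex by a sink which only one particle at a
  time can enter or leave, and to compute the resulting homology by a Mayer-Vietoris sequence.
\end{abstract}

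\maketitle

\section{Introduction}
Given a space $X$ and a finite set $S$ of \emph{particles}, let $\Conf_S(X)$ be the space of
injective maps $S\to X$.
We abbreviate it to $\Conf_n(X)$ if $S=\mathbf{n}=\{1,\ldots,n\}$.
A \emph{graph} is a finite 1-dimensional CW complex without isolated vertices, and a vertex is
\emph{essential} if its valence is at least three.
We erase all vertices of valence two, except for one on each component which is a circle.
This paper is about the way in which $H_q(\Conf_n(G))$ depends on $n$ for a fixed graph $G$ and a
fixed degree $q$.

\vspace{1ex}
For \emph{unordered} configurations this dependence is well understood.
An, Drummond-Cole and Knudsen constructed \emph{edge stabilization} maps, which add a particle to an
edge, and proved that the homology in each degree is a finitely generated module over the polynomial
ring on the edges (\cite[Theorem 1.1]{ADK20}).
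This ring is noetherian, so the module is finitely presented.
The first of their open questions (\cite[Section 1.5]{ADK20}) is whether there is an analogue for
ordered configurations, and which algebraic structure should organize it.
For open manifolds of dimension at least two the corresponding role is played by FI-modules
(\cite{CEF15}).

There are several partial answers.
L\"utgehetmann and Recio-Mitter defined maps which add a labeled particle near an essential vertex
(\cite{LR}).
Wawrykow studied the maps which add a particle at a leaf of the star graph $\Star_k$
(\cite{Waw24}).
He proved that they generate the homology from finitely many classes.
He also proved that the resulting module is \emph{not} finitely presented for $k=3$, and that the
algebra of these maps is not noetherian.
Hainaut, Knudsen and Wawrykow determined the leading asymptotics of the Betti numbers for general
graphs, and they single out the failure of noetherianity as a fundamental obstacle to the usual
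method of representation stability (\cite{HKW25}).
We are not aware of an earlier finite generation theorem for ordered configurations in general
graphs.

Labeled particles on an edge are linearly ordered, so to add a particle to an edge one has to say
where it goes.
We do this by naming its neighbor.

\begin{definition}
  A \emph{cabling} $\varphi\colon S\to S'$ of finite sets assigns to each $x\in S$ a non-empty word
  $\varphi(x)$ in the elements of $S'$, such that every element of $S'$ occurs exactly once in
  total.
  Cablings are composed by substitution.
  Each of them is a composition of bijections and \emph{doublings}, which replace one letter $x$ by
  a word $xy$.

  Fix a commutative noetherian ring $\kk$.
  A \emph{cabling module} is a functor from the category of cablings to $\kk$-modules; this is the
  same as a right module over the non-unital associative operad.
  Let $F_k$ be the module freely generated by one element in $F_k(\mathbf{k})$.
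  A module is \emph{of type $\FP_j$} if it has a resolution by direct sums of the $F_k$ which are
  finite in degrees at most $j$, and \emph{of type $\FP_\infty$} if this holds for all $j$.
  Thus $\FP_0$ means finitely generated and $\FP_1$ means finitely presented.
\end{definition}

\begin{definition}
  Let $H_v$ be the set of half edges at a vertex $v$.
  A \emph{track structure} on $G$ consists of an orientation of the edges and, for each vertex $v$
  of valence at least two, a tree $Y_v$ with vertex set $H_v$ each of whose edges joins an incoming
  half edge to an outgoing one.
  The edges of $Y_v$ are called \emph{switches}.
\end{definition}

Every graph has a track structure.
Indeed, join the vertices of odd valence to one new vertex and orient the result along Euler tours.
Every vertex of valence at least two then has incoming and outgoing half edges, and we can choose a
spanning tree of the complete bipartite graph on them.

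A track structure lets us replace each particle $x$ by a short train with cars $\varphi(x)$, which
points in the direction of its edge and crosses vertices only along switches.
In Section~\ref{sec:model} we use this to define maps $\Conf_S(G)\to\Conf_{S'}(G)$, functorial in
$\varphi$ up to homotopy.

\begin{thmA}\label{thm:fp}
  Let $G$ be a finite graph with a track structure and let $q\ge0$.
  Then the cabling module $S\mapsto H_q(\Conf_S(G);\kk)$ is of type $\FP_\infty$.
  In particular, it is finitely generated and finitely presented.
\end{thmA}

This is the ordered counterpart of the theorem of An, Drummond-Cole and Knudsen, and it is our
answer to their question.
It holds integrally and for all graphs, including $\Star_3$.
The free module $F_k$ has rank $n!\binom{n-1}{k-1}$ on $n\ge k\ge1$ particles, which is the type of
growth found in \cite{HKW25}.

As for FI-modules (\cite[Theorem C]{CEFN14}), finite presentation gives a description of all the
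homology groups in terms of finitely many of them.
A \emph{train partition} of $S$ is a set $\pi$ of non-empty words in which every element of $S$
occurs exactly once.
It comes with a cabling $\pi\to S$.
If every word of $\pi'$ is a concatenation of words of $\pi$, then we also get a cabling
$\pi'\to\pi$.

\begin{thmA}\label{thm:colimit}
  In the situation of Theorem~\ref{thm:fp} there is a number $N$ such that for every finite set $S$
  the map
  \[
    \colim_{|\pi|\le N} H_q(\Conf_\pi(G);\kk)\longrightarrow H_q(\Conf_S(G);\kk)
  \]
  is an isomorphism, where $\pi$ runs through the train partitions of $S$ with at most $N$ words.
\end{thmA}

The cellular chains of the configuration spaces are finitely generated cabling modules.
This alone does not prove Theorem~\ref{thm:fp}, since we do not know whether submodules of finitely
generated cabling modules are finitely generated.
Instead we use an idea of Chettih and L\"utgehetmann (\cite{CL18}).
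They introduced \emph{sinks}, vertices at which particles may collide.
For trees with loops they split a Mayer-Vietoris spectral sequence into a part in which a vertex has
become a sink and a part which comes from a smaller graph.
Their splitting uses special bases which are not available in general graphs.

We obtain a splitting for all graphs by using \emph{gated} sinks, which hold any number of particles
but let only one particle at a time enter or leave.
Replacing an essential vertex by a gated sink changes the homology only by terms coming from a
smaller graph.
Once all essential vertices have been replaced, a Mayer-Vietoris sequence removes further such
terms and leaves a complex with at most one particle on each edge.
This complex belongs to a class of modules for which we can prove noetherianity.

Several other ingredients have earlier sources.
Doubling particles along a vector field is a familiar construction for manifolds, and Ellenberg and
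Wiltshire-Gordon used it to study the cohomology of configuration spaces as a functor on sets with
ordered fibers (\cite{EW15}).
Our induction uses the vertex explosions of \cite{ADK19}, and our noetherianity proof adapts the
Gr\"obner method of Sam and Snowden (\cite{SS17}).
Ramos proved representation stability for the different spaces in which every vertex is an ordinary
sink (\cite{Ramos}).

The module structure depends on the track structure, and our proof gives no explicit value of $N$.
No bound depending only on $q$ exists, see Remark~\ref{rem:star}.
This leaves the following:
\begin{question}
  Can the number $N$ in Theorem~\ref{thm:colimit} be bounded by a linear function of the number of
  edges of $G$?
\end{question}

In Section~\ref{sec:constructions} we construct the cabling maps and introduce gated sinks.
Section~\ref{sec:finiteness} establishes the finiteness properties of the module belonging to a
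single sink.
In Section~\ref{sec:general} we carry out the induction on the number of essential vertices and
prove both theorems.

\section{Cabling and sink constructions}\label{sec:constructions}
Fix a graph $G$ with a track structure.
Let $E$ be its set of edges and $V$ its set of vertices of valence at least two.
From now on, \emph{module} means cabling module.

\subsection{A combinatorial model}\label{sec:model}
A \emph{state} of a set of particles is a family $(w_e)_{e\in E}$ of words in which each particle
occurs exactly once.
We read $w_e$ in the direction of $e$.

Suppose that for each $v\in V$ we are given a finite tree $Y'_v$ whose vertex set contains $H_v$.
We construct a cell complex as follows.
Take one copy of $\prod_{u\in U}Y'_u$ for each choice of a subset $U\subset V$, of distinct
particles $x_u\in S$ for $u\in U$, and of a state of the remaining particles.
A point whose $u$-coordinate is $h\in H_u$ is identified with the point obtained by removing $u$
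from $U$ and adding $x_u$ to the word on the edge of $h$, at the end given by $h$.

If each $Y'_v$ is the cone on $H_v$, then this is the ordered version of \'Swi\k{a}tkowski's cube
complex (\cite{Swiat01}).
It is homotopy equivalent to $\Conf_S(G)$, naturally in bijections of $S$
(\cite{Lue14}, \cite[Proposition 2.3]{CL18}).
Let $X_S(G)$ be the complex obtained from the trees $Y_v$ of the track structure instead.

\begin{prop}\label{prop:model}
  The complex $X_S(G)$ is homotopy equivalent to $\Conf_S(G)$, naturally in bijections of $S$.
  Every cabling $S\to S'$ induces a cellular map $X_S(G)\to X_{S'}(G)$, and these maps are
  functorial up to homotopy.
\end{prop}
\begin{proof}
  The construction is functorial for maps of trees which fix $H_v$, and it respects homotopies
  relative to $H_v$.
  Any two finite trees containing $H_v$ are homotopy equivalent relative to $H_v$, which proves the
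  first claim.

  Given a cabling $\varphi$, replace every particle $x$ in a state by the word $\varphi(x)$.
  Now suppose that $x$ is moving along a switch from the incoming half edge $h$ to the outgoing half
  edge $h'$, and that $\varphi(x)=x_1\cdots x_k$.
  Cut the switch into $k$ equal intervals and let $x_k,x_{k-1},\ldots,x_1$ cross it in turn.
  While $x_j$ crosses, the word $x_1\cdots x_{j-1}$ sits at the end $h$ of its edge and
  $x_{j+1}\cdots x_k$ sits at the end $h'$ of its edge.
  At the endpoints of the switch this agrees with substitution, so we get a well-defined cellular
  map.
  The map of a composite cabling differs from the composite map only by increasing
  reparametrizations of the switches, so the two are homotopic.
\end{proof}

\subsection{Words and sinks}
The tensor product of two modules is
\[
  (M\otimes M')(S)=\bigoplus_{S=S_1\sqcup S_2}M(S_1)\otimes_\kk M'(S_2),
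\]
with cablings acting on both factors.
Let $\cT(S)$ be the free $\kk$-module on the words which use each element of $S$ once, and let
$\cS(S)=\kk$ for all $S$, with cablings acting as the identity.
These modules describe the particles on an edge and in a sink, respectively.
Both are algebras with respect to $\otimes$, by concatenation and by union, and $\cS$ is
commutative.
Let $\cT_+$ and $\cS_+$ be the direct summands supported on non-empty sets.
We have
\[
  F_k=\cT_+^{\otimes k}\quad\text{and}\quad \cT=F_0\oplus F_1.
\]
Forgetting the order of a word is a surjection of algebras $\cT\to\cS$, whose kernel we call $\cI$.
Actions of algebras on modules are understood to commute with cablings.

Some of our splittings do not respect cablings, or even bijections.
A \emph{plain} object is a family of $\kk$-modules indexed by the finite subsets of $\mathbb{N}$,
with no maps between them.
Every module has an underlying plain object, and this is compatible with tensor products and
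detects exactness.
Let $\cX$ be the plain object which is $\kk$ on singletons and zero otherwise.
For an algebra $A$, a right $A$-module is \emph{plainly free} if as a plain $A$-module it is
isomorphic to $Z\otimes A$ with all $Z(S)$ free over $\kk$.
It is \emph{plainly projective} if it is a plain direct summand of such a module.
Plainly projective modules are flat, and they have the lifting property for plain $A$-linear maps.

For every right $\cT$-module $L$ there is an exact sequence of plain objects
\begin{equation}\label{eq:basic}
  0\to\cX\otimes L\otimes\cT\to L\otimes\cT\to L\to0,
\end{equation}
where the first map is $x\otimes l\otimes w\mapsto l\otimes xw-lx\otimes w$ and the second is the
action.
To see this, filter by the length of the word.
The leading term $l\otimes xw$ of the first map is an isomorphism onto $L\otimes\cT_+$, so the map
is injective and its image is a complement of $L\otimes1$.
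The same holds with left and right interchanged.

\subsection{Local complexes and gated sinks}
For a half edge $h$ let $\cT_h$ be the algebra $\cT$ if $h$ is outgoing and its opposite algebra if
$h$ is incoming.
Put
\[
  A_v=\bigotimes_{h\in H_v}\cT_h,\qquad A=\bigotimes_{v\in V}A_v,\qquad M=\bigotimes_{e\in E}\cT.
\]
We write $x_h$ for the particle $x$ in the factor $\cT_h$.
Then $M$ is a left $A$-module, on which $x_h$ acts by adding $x$ to the edge of $h$ at the end given
by $h$.

\begin{definition}
  Given a complex $C_v$ of right $A_v$-modules for each $v\in V$, their \emph{network} is the complex
  \[
    \net{C}=\Big(\bigotimes_{v\in V}C_v\Big)\otimes_A M.
  \]
\end{definition}

For $W\subset V$ let $G_W$ be the graph in which each $v\in W$ is \emph{exploded}, that is, replaced
by one vertex of valence one for each half edge at $v$.
It inherits a track structure.
Taking $C_v=A_v$ for $v\in W$ gives the network on $G_W$ of the remaining complexes, which is
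therefore a complex of left modules over $\bigotimes_{v\in W}A_v$.

For a switch $\tau=(h,h')$ at $v$ let $J_\tau\subset A_v$ be the kernel of the map which
concatenates the word on the incoming half edge $h$ with the word on the outgoing half edge $h'$.
By \eqref{eq:basic} it is the image of the injective map
$\cX\otimes A_v\to A_v$, $x\otimes a\mapsto(x_{h'}-x_h)a$, so it is a plainly free right
$A_v$-module.
Define
\[
  K_v=\Big[\bigoplus_{\tau}J_\tau\longrightarrow A_v\Big].
\]
Here and below, such a complex lies in degrees one and zero, and its differential is the sum of the
inclusions.

\begin{prop}\label{prop:chains}
  The network $\net{K}$ is the cellular chain complex of the spaces $X_S(G)$, compatibly with
  cablings.
\end{prop}
\begin{proof}
  Let $(x_{h'}-x_h)\in J_\tau$ correspond to the 1-cell in which $x$ moves along $\tau$.
  This identifies the bases and the differentials.
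  The cabling $x\mapsto x_1\cdots x_k$ sends this element to
  \[
    1\otimes x_1\cdots x_k-x_1\cdots x_k\otimes1
    =\sum_{j=1}^k\big((x_j)_{h'}-(x_j)_h\big)\,\big(x_1\cdots x_{j-1}\otimes x_{j+1}\cdots x_k\big)
  \]
  in $\cT_h\otimes\cT_{h'}$.
  This is the sum of the $k$ cells in the proof of Proposition~\ref{prop:model}.
\end{proof}

We now put a sink at $v$, by passing from $A_v$ to $\cS\otimes A_v$.
Write $x_v$ for the particle $x$ in this copy of $\cS$.
For $h\in H_v$ let $\cJ_h$ be the kernel of the map $\cS\otimes\cT_h\to\cS$ which moves all
particles into the sink.
It is a two-sided ideal, it is closed under cablings, and by \eqref{eq:basic} it is generated as a
right ideal by the elements $x_h-x_v$.
The ideals for different half edges commute.
For $\gamma\subset H_v$ put
\[
  J_\gamma=\Big(\prod_{h\in\gamma}\cJ_h\Big)(\cS\otimes A_v).
\]
Multiplication by $\prod_{h\in\gamma}(x^h_h-x^h_v)$, with one new particle $x^h$ for each $h$, is a
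plain isomorphism $\cX^{\otimes\gamma}\otimes\cS\otimes A_v\to J_\gamma$.
Injectivity follows again from the leading terms with respect to word length.
In particular, $J_\gamma$ is plainly free over $A_v$.

\begin{definition}
  The \emph{gated sink} at $v$ is the complex
  \[
    \hK_v=\Big[\bigoplus_{h\in H_v}J_{\{h\}}\longrightarrow\cS\otimes A_v\Big].
  \]
\end{definition}

Its 1-cells move one particle between the sink and a half edge.
Unlike for the sinks of \cite{CL18}, there are no higher cells in which several particles do this at
once.
To compare $K_v$ with $\hK_v$ we use the complex
\[
  U_v=\Big[\bigoplus_\tau\cS\otimes J_\tau\;\oplus\bigoplus_{h\in H_v}J_{\{h\}}
  \longrightarrow\cS\otimes A_v\Big],
\]
which contains both of them.

\begin{prop}\label{prop:H0}
  If $v$ is essential, then the inclusions $K_v\subset U_v\supset\hK_v$ induce isomorphisms on $H_0$.
\end{prop}
\begin{proof}
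  We show that moving all particles into the sink identifies each $H_0$ with $\cS$.
  For $\hK_v$ and $U_v$ this follows by applying \eqref{eq:basic} to one half edge after the other.

  Since $Y_v$ is connected, the boundaries in $K_v$ form the right ideal of $A_v$ generated by all
  differences $x_h-x_{h'}$.
  Choosing $h,h',h''$ distinct, we see that this ideal contains the commutators
  \[
    [x_h,y_h]=[x_h-x_{h'},\,y_h-y_{h''}].
  \]
  The commutator of a generator of $A_v$ with a difference is zero or of this form up to sign, so
  the ideal is two-sided.
  In the quotient all $x_h$ agree and commute, so the quotient is $\cS$.
\end{proof}

\section{Finiteness properties of sinks}\label{sec:finiteness}
The goal of this section is to show that $\cS$, and a class of modules containing it, is of type
$\FP_\infty$.
By convention, every module is of type $\FP_{-1}$.

\subsection{Closure properties}
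Let $0\to L'\to L\to L''\to0$ be exact.
We use the following standard consequences of the horseshoe lemma and Schanuel's lemma (compare
\cite[Proposition 1.4]{Bieri}):
\begin{itemize}
  \item if $L'$ and $L''$ are of type $\FP_j$, then so is $L$,
  \item if $L$ is of type $\FP_j$ and $L'$ is of type $\FP_{j-1}$, then $L''$ is of type $\FP_j$,
  \item if $L$ is of type $\FP_{j-1}$ and $L''$ is of type $\FP_j$, then $L'$ is of type
    $\FP_{j-1}$.
\end{itemize}
So if two of the three modules are of type $\FP_\infty$, then so is the third.
By the second property and induction on $j$, a module which has a possibly infinite resolution by
modules of type $\FP_j$ is itself of type $\FP_j$.

\begin{prop}\label{prop:tensor}
  Let $Z$ and $L$ be modules of type $\FP_j$.
  \begin{enumerate}
    \item If all $Z(S)$ are flat over $\kk$, then $Z\otimes L$ is of type $\FP_j$.
    \item Let $A'$ be a tensor product of finitely many copies of $\cT$ and its opposite.
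      If $Z$ is a plainly projective right $A'$-module and $L$ is a left $A'$-module, then
      $Z\otimes_{A'}L$ is of type $\FP_j$.
  \end{enumerate}
\end{prop}
\begin{proof}
  For (1), tensor free resolutions of $Z$ and $L$ and use $F_k\otimes F_l=F_{k+l}$.
  For (2), the augmented bar resolution of $Z$ over $A'$ is a bounded below exact complex of plainly
  projective modules, so it stays exact after tensoring with $L$.
  This resolves $Z\otimes_{A'}L$ by the modules $Z\otimes A'^{\otimes k}\otimes L$.
  These are of type $\FP_j$ by (1), because $A'$ is a finite sum of free modules.
\end{proof}

\begin{prop}\label{prop:nakayama}
  Let $Z$ be a plainly projective right $\cT$-module.
  If $Z/Z\cT_+$ is of type $\FP_j$, then so is $Z$.
\end{prop}
\begin{proof}
  Choose a finitely generated free module $F$ with a surjection onto $Z/Z\cT_+$ and lift it to $Z$.
  The induced map $F\otimes\cT\to Z$ is surjective, by induction on the number of particles.
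  Its source is finitely generated and free, which settles the case $j=0$.
  The map splits plainly, so its kernel $Z'$ is plainly projective and
  \[
    0\to Z'/Z'\cT_+\to F\to Z/Z\cT_+\to0
  \]
  is exact.
  By induction on $j$ the module $Z'$ is of type $\FP_{j-1}$, and the claim follows.
\end{proof}

\subsection{A noetherian class of modules}
Cablings extend linearly, so we can substitute any element of $\cT_+$ for a particle.

\begin{definition}
  A module is \emph{metabelian} if substituting an element of $\cI^2$ for a particle always gives
  zero.
\end{definition}

This property passes to submodules, quotients and direct sums.
The module $\overline{F}_k=(\cT_+/\cI^2)^{\otimes k}$ is metabelian, and every map from $F_k$ to a
metabelian module factors through it.

To describe $\cI/\cI^2$ we use a version of the Magnus embedding (compare \cite{Lewin}).
Let $\cJ$ be the kernel of $\cS\otimes\cT\to\cS$, a plainly free right $\cT$-module by
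\eqref{eq:basic}.
The inclusion $\cT=1\otimes\cT\subset\cS\otimes\cT$ restricts to an inclusion $\cI\subset\cJ$.
Since $\cT$ already surjects onto $\cS$, the quotient $\cJ/\cI$ is $\cS_+\otimes\cT$, which is
plainly free.
Hence $\cI$ is a plain direct summand of $\cJ$.
It follows that $\cI$ is plainly projective, that $\cI^2\cong\cI\otimes_\cT\cI$, and that
\[
  \cI/\cI^2\longrightarrow\cW:=\cJ\otimes_\cT\cS
\]
is a plainly split injection of modules.

As a plain object, $\cW$ is $\cX\otimes\cS\otimes\cS$.
So $\cW(S)$ has a basis consisting of the ways to give one particle a \emph{mark} and each other
particle one of two \emph{colors} $\ell$ and $r$, for the left and the right copy of $\cS$.
The doubling $x\mapsto xy$ of a colored particle gives $y$ the same color.
If $x$ is marked, it gives the sum of two terms: in one $x$ is marked and $y$ has color $r$, and in
the other $x$ has color $\ell$ and $y$ is marked.

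\begin{prop}\label{prop:noetherian}
  Every submodule of a finitely generated metabelian module is finitely generated.
\end{prop}
\begin{proof}
  The property that all submodules are finitely generated passes to submodules, quotients and
  extensions, so it suffices to treat $\overline{F}_k$.
  The module $\cT_+/\cI^2$ is an extension of $\cS_+$ by $\cI/\cI^2$, and both are projective over
  $\kk$.
  Therefore $\overline{F}_k$ has a finite filtration whose quotients embed into tensor products $L$
  of copies of $\cS$ and $\cW$, and it suffices to treat such an $L$.

  A basis of $L(\mathbf{n})$ is given by the strings of length $n$ in a finite alphabet of colors
  and marks in which each mark occurs exactly once.
  Order the alphabet so that all marks are larger than all colors, and order the strings of each
  length lexicographically.
  For $a<b\le n+1$ let $\delta_{a,b}\colon L(\mathbf{n})\to L(\mathbf{n+1})$ double the particle
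  $a$ and give the new particle the label $b$, raising the old labels from $b$ on by one.

  Suppose that the largest string $s$ occurring in $f\in L(\mathbf{n})$ has a color at position $a$.
  We claim that the largest string in $\delta_{a,b}f$ is the single string $\delta_{a,b}s$, with the
  same coefficient.
  Let $s'<s$, and let $c$ be the first position at which they differ.
  If $c<a$, then $\delta_{a,b}$ does not change the first $c$ letters of either string.
  If $c=a$, then $s'_a<s_a$, so $s'_a$ is a color and again the first $c$ letters are unchanged.
  If $c>a$, then the same color is inserted into both strings at the same position.
  In each case all strings in $\delta_{a,b}s'$ are smaller than $\delta_{a,b}s$, proving the claim.

  Write $s\preceq s'$ if $s'$ arises from $s$ by inserting colors, each to the right of an
  occurrence of the same color.
  Every infinite sequence of strings has an infinite $\preceq$-increasing subsequence.
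  Indeed, we may assume that all strings contain the same letters, with their first occurrences in
  the same order.
  Cut each string at these first occurrences; the pieces in between contain no marks.
  Higman's lemma (\cite{Higman}) says that every infinite sequence of strings in a finite alphabet
  has an infinite subsequence which is increasing for the subsequence order.
  Applying it to each of the finitely many pieces gives the assertion.

  Now assume that $L'\subset L$ is not finitely generated.
  Inductively choose $f_i\in L'$ outside the submodule generated by $f_1,\ldots,f_{i-1}$, with as
  few particles as possible and, subject to this, with smallest possible leading string.
  Pass to a subsequence whose leading strings are $\preceq$-increasing.
  As $\kk$ is noetherian, the leading coefficient of some member $f_i$ lies in the ideal generated
  by those of the earlier members.
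  By the claim, we can apply maps $\delta_{a,b}$ to these earlier members and subtract a linear
  combination of the results from $f_i$ so as to cancel its leading term.
  This contradicts the choice of $f_i$.
\end{proof}

\begin{prop}\label{prop:metabelian}
  Every finitely generated metabelian module is of type $\FP_\infty$.
  In particular, this holds for $\cS$.
\end{prop}
\begin{proof}
  The module $\cS$ is of type $\FP_0$.
  Assuming that it is of type $\FP_j$, we show that all finitely generated metabelian modules are of
  type $\FP_j$ and that $\cS$ is of type $\FP_{j+1}$.

  By assumption $\cI$ is of type $\FP_{j-1}$, and by Proposition~\ref{prop:tensor} so is
  $\cI^2\cong\cI\otimes_\cT\cI$.
  Thus $\cT_+/\cI^2$ is of type $\FP_j$, and hence so is every $\overline{F}_k$.
  By Proposition~\ref{prop:noetherian}, every finitely generated metabelian module has a resolution
  by finite sums of the $\overline{F}_k$, so it is of type $\FP_j$.

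  This applies to $\cI/\cI\cT_+$, which is a subquotient of $\overline{F}_1$ and therefore finitely
  generated and metabelian.
  Proposition~\ref{prop:nakayama} shows that $\cI$ is of type $\FP_j$, so $\cS=\cT/\cI$ is of type
  $\FP_{j+1}$.
\end{proof}

\begin{prop}\label{prop:local-fp}
  The modules $J_\tau$ and $J_\gamma$ are of type $\FP_\infty$.
\end{prop}
\begin{proof}
  The module $J_\tau$ is the kernel of a surjection of finitely generated free modules.
  For $J_\gamma$ we use induction on $|\gamma|$, allowing any finite set of half edges in place of
  $H_v$.
  The module $J_\emptyset=\cS\otimes A_v$ is of type $\FP_\infty$ by
  Propositions~\ref{prop:metabelian} and~\ref{prop:tensor}.
  For $h\notin\gamma$ we have $J_\gamma=J'_\gamma\otimes\cT_h$, where $J'_\gamma$ is defined without
  the half edge $h$.
  By \eqref{eq:basic}, moving the particles on $h$ into the sink gives an exact sequence of modules
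  \[
    0\to J_{\gamma\cup\{h\}}\to J_\gamma\to J'_\gamma\to0,
  \]
  whose last two terms are of type $\FP_\infty$ by induction.
\end{proof}

\section{Configurations of particles in finite graphs}\label{sec:general}
We will prove the following more general statement.

\begin{prop}\label{prop:main}
  Let $G$ be a graph with a track structure and without circle components.
  For each $v\in V$ let $C_v$ be one of $K_v$, $U_v$ and $\hK_v$.
  Then $H_q\net{C}$ is of type $\FP_\infty$ for all $q$.
\end{prop}

The proof is by induction on $|V|$.
If $V$ is empty, then $\net{C}$ is a tensor power of $\cT$ and there is nothing to show.
For the next four subsections we assume that the proposition holds for all graphs with fewer
essential vertices than $G$.
An edge without essential endpoints only contributes a tensor factor $\cT$ to the homology, so we
also assume that $G$ has no such edges.

\subsection{Replacing a vertex by a gated sink}

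\begin{prop}\label{prop:replace}
  Whether all $H_q\net{C}$ are of type $\FP_\infty$ does not depend on the choice of the complexes
  $C_v\in\{K_v,U_v,\hK_v\}$.
\end{prop}
\begin{proof}
  Fix $v$ and the complexes at all other vertices, and let $L$ be their network on $G_{\{v\}}$.
  Then $\net{C}=C_v\otimes_{A_v}L$, and the homology of $L$ is of type $\FP_\infty$ by induction.
  It suffices to compare $C_v\in\{K_v,\hK_v\}$ with $U_v$.

  Let $Q=U_v/C_v$.
  Its two terms are finite sums of modules of the form $\cS\otimes J_\tau$, $\cS_+\otimes J_\tau$,
  $J_{\{h\}}$ and $\cS_+\otimes A_v$.
  These are plainly free, and they are of type $\FP_\infty$ by Section~\ref{sec:finiteness}.
  By Proposition~\ref{prop:H0} we have $H_0(Q)=0$, and the map $H_1(U_v)\to Z:=H_1(Q)$ is
  surjective.
  The exact sequence $0\to Z\to Q_1\to Q_0\to0$ shows that $Z$ is plainly projective and of type
  $\FP_\infty$, and that the inclusion of $Z$ into $Q$ in degree one is a plain homotopy
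  equivalence.
  Hence
  \[
    H_q(Q\otimes_{A_v}L)\cong Z\otimes_{A_v}H_{q-1}(L)
  \]
  as modules.
  This module is of type $\FP_\infty$ by Proposition~\ref{prop:tensor}.

  Since $Z$ is plainly projective, we can lift it plainly to the 1-cycles of $U_v$.
  This shows that $H_q(U_v\otimes_{A_v}L)\to H_q(Q\otimes_{A_v}L)$ is surjective for all $q$.
  The sequence $0\to C_v\to U_v\to Q\to0$ splits plainly in each degree, so it remains exact after
  tensoring with $L$.
  Its long exact sequence therefore breaks into exact sequences of modules
  \[
    0\to H_q(C_v\otimes_{A_v}L)\to H_q(U_v\otimes_{A_v}L)\to Z\otimes_{A_v}H_{q-1}(L)\to0.
  \]
  So the first term is of type $\FP_\infty$ if and only if the second one is.
\end{proof}

It remains to treat the network $\net{\hK}$, in which every essential vertex is a gated sink.

\subsection{A Mayer-Vietoris sequence}
Let $R=\cS^{\otimes V}$ and $P=R\otimes M$.
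From now on, half edges are always half edges at essential vertices.
For such an $h$, based at $v(h)$, the algebra $\cS\otimes\cT_h$ acts on $P$ through the sink at
$v(h)$ and the end $h$ of its edge.
The actions for different half edges commute, even for the two ends of one edge.
For any set $\sigma$ of half edges, define the submodule
\[
  P_\sigma=\Big(\prod_{h\in\sigma}\cJ_h\Big)P\subset P.
\]
By looking at leading terms, multiplication by $\prod_{h\in\sigma}(x^h_h-x^h_{v(h)})$ is a plain
isomorphism $\cX^{\otimes\sigma}\otimes P\to P_\sigma$.
Consequently, the natural map of modules
\begin{equation}\label{eq:P}
  \Big(\bigotimes_{v\in V}J_{\sigma\cap H_v}\Big)\otimes_AM\longrightarrow P_\sigma
\end{equation}
is an isomorphism.

Call $\sigma$ \emph{admissible} if it contains at most one half edge at each vertex.
By \eqref{eq:P}, the complex $\net{\hK}$ is the direct sum of the $P_\sigma$ for admissible
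$\sigma$.
Here $P_\sigma$ lies in degree $|\sigma|$, and the differential is the signed sum of the inclusions
$P_\sigma\subset P_{\sigma-\{h\}}$.

For an edge $e$ let $\beta(e)$ be the set of its one or two half edges, and for $B\subset E$ let
$\beta(B)$ be the union of these sets over $e\in B$.
Define subcomplexes and a quotient complex of $\net{\hK}=\Lambda_\emptyset$ by
\[
  \Lambda_B=\bigoplus_{\sigma\text{ admissible}}P_{\sigma\cup\beta(B)}
  \qquad\text{and}\qquad
  D=\Lambda_\emptyset\Big/\sum_{e\in E}\Lambda_{\{e\}}.
\]
All of these are complexes of modules.

\begin{prop}\label{prop:mv}
  For every $q$, the alternating sums of the inclusions induce an exact sequence of modules
  \[
    \cdots\to\bigoplus_{|B|=2}H_q(\Lambda_B)\to\bigoplus_{|B|=1}H_q(\Lambda_B)\to
    H_q\net{\hK}\to H_q(D)\to0.
  \]
\end{prop}
\begin{proof}
  Exactness can be checked on plain objects.
  We have $P=\bigotimes_{e\in E}P(e)$, where $P(e)=R\otimes\cT$ and the tensor product is taken over
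  $R$.
  For $\eta\subset\beta(e)$ put $P(e)_\eta=(\prod_{h\in\eta}\cJ_h)P(e)$.
  Call $P(e)_{\beta(e)}$ the \emph{long part} of $P(e)$, and call the $R$-span of the words of
  length less than $|\beta(e)|$ the \emph{short part}.

  The $R$-module $P(e)_\eta$ is plainly free on the elements
  \begin{equation}\label{eq:basis}
    \prod_{h\in\eta}(x^h_h-x^h_{v(h)})\cdot w,
  \end{equation}
  where $w$ is a word.
  Their leading terms run exactly once through the words of length at least $|\eta|$.
  Those elements whose leading term has length less than $|\beta(e)|$ lie in the short part.
  The others have the same leading terms as the basis of the long part, which is contained in
  $P(e)_\eta$.
  Therefore $P(e)_\eta$ is the direct sum of the long part and its intersection with the short part.

  These decompositions are compatible with the inclusions for different $\eta$, and $P_\sigma$ is
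  the tensor product over $R$ of the $P(e)_{\sigma\cap\beta(e)}$.
  We get a plain decomposition of chain complexes
  \[
    \net{\hK}=\bigoplus_{B'\subset E}D_{B'}\qquad\text{with}\qquad
    \Lambda_B=\bigoplus_{B'\supset B}D_{B'},
  \]
  where $D_{B'}$ is the summand which is long at the edges in $B'$ and short at all others.
  In particular, $D_\emptyset$ maps isomorphically to $D$.
  For $B'\neq\emptyset$, the part of our sequence belonging to $B'$ is the augmented chain complex
  of the simplex on $B'$ with coefficients in $H_q(D_{B'})$, which is exact.
  The part belonging to $B'=\emptyset$ is the isomorphism $H_q(D_\emptyset)\to H_q(D)$.
\end{proof}

\subsection{The homology of $\Lambda_B$}

\begin{prop}\label{prop:long}
  If $B$ is non-empty, then $H_q(\Lambda_B)$ is of type $\FP_\infty$ for all $q$.
\end{prop}
\begin{proof}
  Let $\gamma_v=\beta(B)\cap H_v$, and let $W$ be the non-empty set of vertices with
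  $\gamma_v\neq\emptyset$.
  By \eqref{eq:P}, the complex $\Lambda_B$ is the network of the complexes
  \[
    C_v=\Big[\bigoplus_{h\in H_v}J_{\gamma_v\cup\{h\}}\longrightarrow J_{\gamma_v}\Big].
  \]
  For $v\notin W$ this is $\hK_v$.
  For $v\in W$ choose $h_v\in\gamma_v$.
  The differential is the identity on the summand for $h_v$, so as a complex of $A_v$-modules $C_v$
  is homotopy equivalent to
  \[
    Z_v=\bigoplus_{h\neq h_v}J_{\gamma_v\cup\{h\}}
  \]
  placed in degree one.
  This module is plainly free, and it is of type $\FP_\infty$ by Proposition~\ref{prop:local-fp}.
  Let $L$ be the network of gated sinks on $G_W$ and let $A_W=\bigotimes_{v\in W}A_v$.
  Then
  \[
    H_q(\Lambda_B)\cong\Big(\bigotimes_{v\in W}Z_v\Big)\otimes_{A_W}H_{q-|W|}(L).
  \]
  The claim follows from the induction hypothesis and Proposition~\ref{prop:tensor}.
\end{proof}

\subsection{The homology of $D$}

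\begin{prop}\label{prop:short}
  The terms of $D$ are finitely generated and metabelian.
  Hence $H_q(D)$ is of type $\FP_\infty$ for all $q$.
\end{prop}
\begin{proof}
  The module $P_\sigma$ is spanned by the elements
  \[
    f=\rho\cdot\prod_{h\in\sigma}(x^h_h-x^h_{v(h)})\cdot(w_e)_{e\in E},
  \]
  where $\rho\in R$ is a distribution of particles among the sinks.
  By the description of the short parts in \eqref{eq:basis}, the complex $D$ is spanned by those $f$
  for which at most one particle per edge lies outside $\rho$.
  Such an $f$ is a cabling of an element of the same form in which $\rho$ puts at most one particle
  into each sink.
  So $D$ is generated by finitely many elements, each with at most $|E|+|V|$ particles.

  Next we observe that $R\otimes\cI^2$ lies in the long part of $P(e)$.
  Indeed, $\cI$ is contained in every $\cJ_h$.
  If $e$ has two essential ends, then a product of two elements of $\cI$ is obtained from the empty
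  word by acting with one of them at each end.
  If it has only one, then we use $\cI^2\subset\cI$.

  Now substitute $p\in\cI^2$ for a particle $z$ in an arbitrary $f$.
  If $z$ belongs to $\rho$, then the result is zero, because $p$ vanishes in $\cS$.
  Otherwise there is an edge $e$ such that $z$ is a letter of $w_e$ or $z=x^h$ with $h\in\beta(e)$.
  In the second case the factor $x^h_h-x^h_{v(h)}$ turns into the action of $p$ at the end $h$.
  Since $\cI^2$ is a two-sided ideal, in both cases the factor of $f$ in $P(e)$ turns into an
  element of $R\otimes\cI^2$.
  The result therefore lies in the summand $P_{\sigma\cup\beta(e)}$ of $\Lambda_{\{e\}}$ and
  vanishes in $D$.

  So the terms of $D$ are metabelian.
  Their subquotients $H_q(D)$ are finitely generated by Proposition~\ref{prop:noetherian} and of
  type $\FP_\infty$ by Proposition~\ref{prop:metabelian}.
\end{proof}

\subsection{The conclusion of the induction}

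\begin{proof}[Proof of Proposition~\ref{prop:main}]
  By Propositions~\ref{prop:mv} and~\ref{prop:long}, the kernel of the surjection
  $H_q\net{\hK}\to H_q(D)$ has a resolution by modules of type $\FP_\infty$.
  Together with Proposition~\ref{prop:short}, this shows that $H_q\net{\hK}$ is of type $\FP_\infty$
  for all $q$.
  Proposition~\ref{prop:replace} extends this to all choices of the $C_v$, completing the induction
  step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
  By Propositions~\ref{prop:model} and~\ref{prop:chains} the module in question is $H_q\net{K}$.
  If $G$ has no circle components, then the theorem follows from Proposition~\ref{prop:main}.

  For a circle with its single switch $\tau$, the network is the complex
  $J_\tau\otimes_A\cT\to\cT$.
  Both terms are of type $\FP_\infty$ by Proposition~\ref{prop:tensor}.
  Let $\cC$ be the module of non-empty cyclic words, so that $H_0=F_0\oplus\cC$.
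  A 1-cell is a cyclic word with one moving letter, and the 1-cycles are spanned by the sums over
  all choices of this letter in a given cyclic word.
  Cablings preserve such sums, so $H_1\cong\cC$.
  Splicing copies of the exact sequence
  \[
    0\to\cC\to J_\tau\otimes_A\cT\to\cT_+\to\cC\to0
  \]
  shows that $\cC$ is of type $\FP_\infty$.
  The network of a disjoint union is the tensor product of the networks, and $\cC$ is free over
  $\kk$.
  The general case now follows from the K\"unneth theorem and Proposition~\ref{prop:tensor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colimit}]
  By Theorem~\ref{thm:fp} there is an $N$ such that the homology module is the cokernel of a map
  between sums of modules $F_k$ with $k\le N$.
  Both sides of the map in the statement are right exact functors of the module, so it suffices to
  treat these $F_k$.

  A basis of $F_k(S)$ is given by the cablings $\varphi\colon\mathbf{k}\to S$.
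  Let $\pi_\varphi$ be the train partition consisting of the $k$ words of $\varphi$.
  The cabling $\varphi$ factors through $\pi\to S$ if and only if these words are concatenations of
  words of $\pi$.
  In that case the factorization is unique, and it is the image of the factorization through
  $\pi_\varphi$.
  Since $|\pi_\varphi|=k\le N$, each $\varphi$ contributes exactly one basis element to the colimit.
\end{proof}

\begin{rem}\label{rem:star}
  The number of particles needed to generate the homology depends on the graph, already for $q=1$.
  For $k\ge3$, take a non-zero 1-cycle in $X_{\mathbf{2}}(\Star_k)$ and add one particle at the
  outer end of each leaf.
  This gives a non-zero cycle in all of whose cells all $k$ leaves are occupied.
  On the other hand, a cabling of a 1-cell with $n$ particles involves only cells in which at most
  $n+1$ leaves are occupied.
  As there are no 2-cells, every generating set of the first homology contains a class with at least
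  $k-1$ particles.
\end{rem}

\end{document}
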